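\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\data}{\mathbb{D}_n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assB}{Assumption (B)}
\newtheorem*{assC}{Assumption (C)}
\newtheorem*{assD}{Assumption (D)}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\bf A short proof of posterior contraction\\ for plug-in Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The most direct Bayesian approach to the derivatives of a regression function is to differentiate a Gaussian process posterior. Liu and Li proved that, under spectral conditions on the kernel, this plug-in posterior contracts as fast as its mean converges, in both the $L_2$ and $L_\infty$ norms. Their proof combines error bounds for noise-free kernel ridge regression, Dudley's entropy integral and the Borell--TIS inequality. We give a short, self-contained proof that uses none of these. In suitable coordinates the posterior precision is a sample average whose mean is the identity, so one variance calculation bounds the posterior covariance for all derivative orders at once. A union bound on a single grid then controls the supremum norm. One of the four original assumptions is not needed. The same calculation also yields the contraction rates for Sobolev and analytic-type functions, with weaker conditions and smaller logarithmic factors.
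\end{abstract}

\section{Introduction}

We work in the random design regression model
\begin{equation}\label{eq:model}
Y_j=f_0(X_j)+\xi_j,\qquad X_j\sim\PP_X,\quad \xi_j\sim N(0,\sigma^2),\qquad j=1,\ldots,n,
\end{equation}
where $\PP_X$ is a distribution on $[0,1]$ and all the $X_j$ and $\xi_j$ are independent. The target is the $k$-th derivative of $f_0$. Under a Gaussian process (GP) prior, the derivative of a posterior draw is again a GP with explicit mean and covariance. Its law is called the plug-in posterior.

The main theorem of \citet[Theorem~1]{LL22} states that the plug-in posterior inherits the $L_2$ or $L_\infty$ convergence rate of its mean; an earlier form appears in \citet{LL20}. The proof has several layers. Following \citet{YBP17}, the posterior covariance is written as the error of a noise-free kernel ridge regression (KRR). This error is controlled by a bound imported from \citet{LL23}, once for the variance and once for the increments. Covering numbers and Dudley's integral then bound the expected supremum of the centered posterior, and the Borell--TIS inequality gives a tail bound.

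Related results cover parts of this statement or other models. \citet{YBP17} obtain $L_\infty$ contraction for $k=0$ and polynomially decaying eigenvalues from supremum norm bounds for KRR. \citet{Rosa25} treats $k=0$ in $L_2$, including rough regression functions, by applying the matrix Bernstein inequality to a truncated Gram matrix. \citet{YG16} handle derivatives under finite B-spline priors, where the posterior covariance of the coefficients is comparable to a multiple of the identity. \citet{DFG26} study derivatives in exponential families through Wasserstein distances.

In this article, we prove the theorem of Liu and Li in full by three elementary steps.
\begin{enumerate}
\item The Woodbury identity expresses the posterior covariance of every derivative through the inverse of one operator $Q$ on $\ell^2$.
\item The operator $Q$ is a sample average with mean $I$. Summing the variances of its entries shows that $Q^{-1}\preceq 2I$ with probability tending to one.
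\item The supremum of the centered posterior is at most its maximum over $n$ grid points plus a remainder, which the Cauchy--Schwarz inequality shows to be of order $n^{-1/2}$.
\end{enumerate}
The argument needs no KRR error bound, no chaining and no truncation of the eigenbasis. The only probability inequalities used are Markov's and the tail bound for a single normal variable.

The individual tools are not new. Step 1 is the weight-space view of GP regression \citep[Chapter~2]{RW06}. The normalization behind Step 2 is standard in the analysis of KRR \citep{CDV07,FS20}, and the resulting comparison is of the kind studied for ridge leverage scores \citep{AM15,PBV18}. It can be seen as an infinite-dimensional version of the matrix comparison in \citet{YG16}. Step 3 is a discrete form of the one-dimensional Sobolev embedding. Our contribution is to show that these facts alone give the whole theorem.

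We use the following notation. The data are $\data=\{X_j,Y_j\}_{j=1}^n$, and $X$, $Y$, $\xi$ are the vectors of covariates, responses and errors. We write $\|\cdot\|_2$ for the $L_2(\PP_X)$ norm and $\|\cdot\|_\infty$ for the supremum norm, so that $\|\cdot\|_2\le\|\cdot\|_\infty$. The inner product and norm of $\ell^2$ or $\bbR^n$ are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$. For self-adjoint operators, $S\preceq T$ means that $T-S$ is positive semidefinite. The Hilbert--Schmidt norm $\|S\|_\HS=(\sum_{i,l}S_{il}^2)^{1/2}$ dominates the operator norm. Constants in $\lesssim$ and $\asymp$ do not depend on $n$.

\section{Main results}\label{sec:main}

\subsection{The plug-in posterior}

We adopt the setting of \citet{LL22}. Fix an integer $k\ge0$ and let $f_0\in C^k[0,1]$. Let $K$ be a positive definite kernel of class $C^{2k}$, meaning that $\partial_x^m\partial_{x'}^mK$ exists and is continuous on $[0,1]^2$ for $0\le m\le k$. Its Mercer expansion is
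\[
K(x,x')=\sum_{i\ge1}\mu_i\phi_i(x)\phi_i(x'),\qquad x,x'\in[0,1],
\]
where $\mu_1\ge\mu_2\ge\cdots>0$ and the $\phi_i$ are orthonormal in $L_2(\PP_X)$.

The prior is $f\sim\GP(0,\sigma^2(n\lambda)^{-1}K)$, where $\lambda>0$ may depend on $n$. The posterior is $\GP(\hat f_n,\hat V_n)$, with
\begin{align}
\hat f_n(x)&=K(x,X)[K(X,X)+n\lambda I_n]^{-1}Y,\label{eq:mean}\\
\hat V_n(x,x')&=\frac{\sigma^2}{n\lambda}\left\{K(x,x')-K(x,X)[K(X,X)+n\lambda I_n]^{-1}K(X,x')\right\}.\label{eq:cov}
\end{align}
The plug-in posterior $\Pi_{n,k}(\cdot\mid\data)$ is the law of $f^{(k)}$ on $C[0,1]$. Given the data,
\[
Z=f^{(k)}-\hat f_n^{(k)}\sim\GP(0,\tilde V_n^k),\qquad \tilde V_n^k=\partial_x^k\partial_{x'}^k\hat V_n.
\]

A sequence $\epsilon_n$ is a \emph{contraction rate} in $L_p$ if, for every $M_n\to\infty$,
\[
\Pi_{n,k}\big(\|f^{(k)}-f_0^{(k)}\|_p>M_n\epsilon_n\mid\data\big)\to0\quad\text{in probability.}
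\]
Let $\PP$ be the joint law of the data from \eqref{eq:model} and a posterior draw. The posterior probability above has expectation $\PP(\|f^{(k)}-f_0^{(k)}\|_p>M_n\epsilon_n)$. By Markov's inequality and the triangle inequality, $\epsilon_n$ is therefore a contraction rate as soon as
\begin{equation}\label{eq:goal}
\|\hat f_n^{(k)}-f_0^{(k)}\|_p=O_\PP(\epsilon_n)\qquad\text{and}\qquad\|Z\|_p=O_\PP(\epsilon_n).
\end{equation}

\subsection{Contraction for general kernels}

Let $\nu_i=\mu_i/(\lambda+\mu_i)$ be the eigenvalues of the equivalent kernel, and put
\[
\tilde\kappa_m^2=\sup_{x\in[0,1]}\sum_{i\ge1}\nu_i\phi_i^{(m)}(x)^2,\qquad
\tilde\kappa=\tilde\kappa_0,\qquad
\hat\kappa_m^2=\sum_{i\ge1}i^{2m}\nu_i.
\]
We keep the labels of \citet{LL22} for the assumptions. Their Assumption (A), that $\|\phi_i^{(k)}\|_\infty\lesssim i^k$, will not be needed.

\begin{assB}
For some constant $L$ and every $i$, the function $\phi_i^{(k)}$ is Lipschitz with constant $Li^{k+1}$.
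\end{assB}

\begin{assC}
As $n\to\infty$, $\tilde\kappa^2=o(\sqrt{n/\log n})$, $\tilde\kappa_k^2=O(n\epsilon_n^2/\log n)$ and $\hat\kappa_{k+1}^2=O(n)$.
\end{assC}

\begin{assD}
With probability tending to one, $\|\hat f_n^{(k)}-f_0^{(k)}\|_p\lesssim\epsilon_n$.
\end{assD}

The following is Theorem~1 of \citet{LL22}, with Assumption (A) removed.

\begin{theorem}\label{thm:main}
Let $p\in\{2,\infty\}$, $f_0\in C^k[0,1]$ and $K\in C^{2k}$, and let $\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$. If Assumptions (B), (C) and (D) hold, then $\epsilon_n$ is a contraction rate of $\Pi_{n,k}(\cdot\mid\data)$ at $f_0^{(k)}$ in $L_p$.
\end{theorem}

The proof consists of the three lemmas in Section~\ref{sec:key}, one for each step listed in the introduction, and a short calculation that combines them.

\begin{remark}
The proof uses less than Assumption (C). The first condition can be replaced by $\tilde\kappa^2=o(\sqrt n)$, and the third by $\hat\kappa_{k+1}^2=O(n^a)$ for any fixed integer $a\ge1$. For $p=2$ it suffices to have $\tilde\kappa^2=o(\sqrt n)$, $\tilde\kappa_k^2=O(n\epsilon_n^2)$ and Assumption (D). These variants are checked right after the proof.
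\end{remark}

\subsection{Minimax rates in two examples}

Let $\PP_X$ be uniform and let the eigenfunctions be the Fourier basis
\[
\phi_1=1,\qquad\phi_{2l}(x)=\sqrt2\cos(2\pi lx),\qquad\phi_{2l+1}(x)=\sqrt2\sin(2\pi lx).
\]
Write $f_0=\sum_if_i\phi_i$. The Sobolev class $W^\alpha$ is defined by $\sum_ii^{2\alpha}f_i^2<\infty$. It contains the H\"older-type class $H^\alpha$, defined by $\sum_ii^\alpha|f_i|<\infty$. The analytic-type class $A^\gamma$ is defined by $\sum_ie^{2\gamma i}f_i^2<\infty$. For these classes our lemmas control the posterior mean as well, so Assumption (D) need not be imported from elsewhere.

\begin{theorem}\label{thm:examples}
The following are contraction rates of $\Pi_{n,k}(\cdot\mid\data)$ at $f_0^{(k)}$ in $L_2$.
\begin{enumerate}
\item[(a)] $\epsilon_n=\lambda^{(\alpha-k)/(2\alpha)}$, if $\mu_i\asymp i^{-2\alpha}$ and $f_0\in W^\alpha$ with $\alpha>k+1/2$, and $\lambda\to0$ with $\lambda\gtrsim n^{-2\alpha/(2\alpha+1)}$.
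\item[(b)] $\epsilon_n=(\log n)^{k+1/2}/\sqrt n$, if $\mu_i\asymp e^{-2\gamma i}$ and $f_0\in A^\gamma$ with $\gamma>0$, and $\lambda\asymp\log n/n$.
\end{enumerate}
\end{theorem}

With $\lambda\asymp(\log n/n)^{2\alpha/(2\alpha+1)}$, part (a) gives Theorem~4 of \citet{LL22}, and relaxes their condition $\alpha>k+3/2$. With $\lambda\asymp n^{-2\alpha/(2\alpha+1)}$, it gives the minimax rate $n^{-(\alpha-k)/(2\alpha+1)}$ \citep{Stone82} with no logarithmic factor. For the posterior mean alone, rates of this kind are known \citep{FS20}. Part (b) implies their Theorem~3, which has $\gamma>1/2$ and the rate $(\log n)^{k+1}/\sqrt n$. In all cases the same $\lambda$ serves every admissible $k$.

\subsection{Unknown error variance}

When $\sigma^2$ is unknown, it can be replaced in \eqref{eq:cov} by the maximum marginal likelihood estimator $\hat\sigma_n^2=\lambda Y^T[K(X,X)+n\lambda I_n]^{-1}Y$.

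\begin{corollary}\label{cor:eb}
Theorems~\ref{thm:main} and~\ref{thm:examples} remain true, with no further assumptions, when the posterior is computed with $\hat\sigma_n^2$ in place of $\sigma^2$.
\end{corollary}

This contains the contraction statements in Theorem~5 and Corollary~6 of \citet{LL22}. We do not address their separate results on the consistency of $\hat\sigma_n^2$ and on a data-driven choice of $\lambda$.

\section{Non-asymptotic bounds}\label{sec:key}

This section states the three lemmas. Define a vector in $\ell^2$ and two operators on $\ell^2$ by
\[
u(x)=\big(\sqrt{\nu_i}\,\phi_i(x)\big)_{i\ge1},\qquad
\Lambda=\mathrm{diag}(1-\nu_i),\qquad
Q=\Lambda+\frac1n\sum_{j=1}^nu(X_j)u(X_j)^T.
\]
Since $\lambda(\lambda+\mu_1)^{-1}I\preceq\Lambda\preceq I$ and $\Lambda\preceq Q$, both operators have bounded inverses. Up to the factor $n/\sigma^2$, they are the prior and posterior precisions of the coefficients of $f$ in the basis $\sqrt{\nu_i}\,\phi_i$.

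The first lemma shows that the derivative order enters the posterior only through the vector $u^{(k)}(x)=(\sqrt{\nu_i}\,\phi_i^{(k)}(x))_{i\ge1}$.

\begin{lemma}\label{lem:formula}
The map $u:[0,1]\to\ell^2$ is $k$ times continuously differentiable, and
\[
\tilde V_n^k(x,x')=\frac{\sigma^2}{n}\ip{u^{(k)}(x)}{Q^{-1}u^{(k)}(x')},\qquad
\hat f_n^{(k)}(x)=\frac1n\sum_{j=1}^nY_j\ip{u^{(k)}(x)}{Q^{-1}u(X_j)}.
\]
\end{lemma}

The basis was scaled so that $\EE Q=I$. The second lemma exploits this, and it is the only place where the randomness of the design is used.

\begin{lemma}\label{lem:design}
The event $E_n=\{\|Q-I\|_\HS\le1/2\}$ satisfies $\PP(E_n^c)\le4\tilde\kappa^4/n$. On $E_n$ we have $Q^{-1}\preceq2I$, and for all $x,x'\in[0,1]$,
\begin{align}
\Var\{Z(x)\mid\data\}&\le\frac{2\sigma^2}{n}\|u^{(k)}(x)\|^2,\label{eq:var}\\
\Var\{Z(x)-Z(x')\mid\data\}&\le\frac{2\sigma^2}{n}\|u^{(k)}(x)-u^{(k)}(x')\|^2.\label{eq:incr}
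\end{align}
\end{lemma}

The third lemma turns two such bounds into a bound on the supremum. The increments are so regular that one grid is enough.

\begin{lemma}\label{lem:grid}
Let $W$ be a centered Gaussian process on $[0,1]$ with continuous paths. Suppose that $\EE W(x)^2\le s^2$ and $\EE\{W(x)-W(x')\}^2\le b^2|x-x'|^2$ for all $x,x'$, where $s>0$. Then for every integer $m\ge1$ and every $t>0$,
\[
\PP(\|W\|_\infty>2t)\le2m\exp\Big(-\frac{t^2}{2s^2}\Big)+\frac{b^2}{mt^2}.
\]
\end{lemma}

\begin{appendices}

\section{Proofs}

Theorem~\ref{thm:main} depends only on Lemmas~\ref{lem:formula}--\ref{lem:grid}, which are proved in Section~\ref{sec:proofs.key}.

\subsection{Proofs in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption (D) gives the first half of \eqref{eq:goal}. Since $\|Z\|_2\le\|Z\|_\infty$, it remains to show that $\|Z\|_\infty=O_\PP(\epsilon_n)$.

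By the definition of $\tilde\kappa_k$ and by Assumption (B),
\[
\|u^{(k)}(x)\|^2\le\tilde\kappa_k^2,\qquad
\|u^{(k)}(x)-u^{(k)}(x')\|^2\le L^2\hat\kappa_{k+1}^2|x-x'|^2.
\]
Insert these into \eqref{eq:var} and \eqref{eq:incr}, and use Assumption (C). There is a constant $C>0$ such that, for large $n$ and given any data in $E_n$, the process $Z$ satisfies the hypotheses of Lemma~\ref{lem:grid} with
\[
s^2=C\epsilon_n^2/\log n,\qquad b^2=C.
\]
Taking $m=n$ and $t=2\sqrt C\epsilon_n$, and adding the probability of $E_n^c$, we obtain
\[
\PP\big(\|Z\|_\infty>4\sqrt C\epsilon_n\big)\le\frac{4\tilde\kappa^4}{n}+\frac2n+\frac1{4n\epsilon_n^2}\longrightarrow0.\qedhere
\]
\end{proof}

The variants in the remark after Theorem~\ref{thm:main} follow in the same way. The last display needs only $\tilde\kappa^4=o(n)$. If $\hat\kappa_{k+1}^2=O(n^a)$, take $b^2=Cn^{a-1}$, $m=n^a$ and $t^2=2(a+1)C\epsilon_n^2$. For $p=2$, integrating \eqref{eq:var} gives $\EE(\|Z\|_2^2\mid\data)\le2\sigma^2\tilde\kappa_k^2/n$ on $E_n$, and Markov's inequality replaces Lemma~\ref{lem:grid}.

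\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In both cases $\sum_ii^{2k}\mu_i<\infty$, so $K\in C^{2k}$, and $R^2=\sum_if_i^2/\mu_i$ is finite. Hence $f_0=\ip{u(\cdot)}{\theta}$ with $\theta=(f_i/\sqrt{\nu_i})_i\in\ell^2$, and
\[
\|\Lambda\theta\|^2\le\ip{\theta}{\Lambda\theta}=\lambda R^2.
\]
Substituting $Y_j=\ip{u(X_j)}{\theta}+\xi_j$ into Lemma~\ref{lem:formula} gives
\[
\hat f_n^{(k)}(x)-f_0^{(k)}(x)=-\ip{u^{(k)}(x)}{Q^{-1}\Lambda\theta}+\frac1n\sum_{j=1}^n\xi_j\ip{u^{(k)}(x)}{Q^{-1}u(X_j)}.
\]
On $E_n$ we have $\|Q^{-1}\Lambda\theta\|^2\le4\lambda R^2$. Given $X$, the last sum is centered with variance
\[
\frac{\sigma^2}{n}\ip{u^{(k)}(x)}{Q^{-1}(Q-\Lambda)Q^{-1}u^{(k)}(x)}\le\tilde V_n^k(x,x).
\]
The functions $\phi_i^{(k)}$ are orthogonal with $\|\phi_i^{(k)}\|_2\le(\pi i)^k$. Integrating over $x$ and using \eqref{eq:var}, we find that on $E_n$,
\begin{equation}\label{eq:risk}
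\EE\big(\|\hat f_n^{(k)}-f_0^{(k)}\|_2^2+\|Z\|_2^2\mid X\big)\lesssim\lambda\sup_ii^{2k}\nu_i+\frac1n\sum_ii^{2k}\nu_i.
\end{equation}

Put $J=\lambda^{-1/(2\alpha)}$ in case (a) and $J=(2\gamma)^{-1}\log(1/\lambda)$ in case (b). For $i\le J$ use $\nu_i\le1$. For $i>J$ use $\nu_i\le\mu_i/\lambda$, which is of order $(J/i)^{2\alpha}$ in case (a) and $e^{-2\gamma(i-J)}$ in case (b). This yields
\[
\sup_ii^{2k}\nu_i\lesssim J^{2k},\qquad\sum_ii^{2k}\nu_i\lesssim J^{2k+1},\qquad\tilde\kappa^2\le2\sum_i\nu_i\lesssim J.
\]
In both cases the choice of $\lambda$ gives $J^2=o(n)$ and $J/n\lesssim\lambda$. Thus $\PP(E_n^c)\to0$, and the right side of \eqref{eq:risk} is of order at most $\lambda J^{2k}\asymp\epsilon_n^2$. Markov's inequality gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eb}]
The mean \eqref{eq:mean} does not involve $\sigma$, and the covariance \eqref{eq:cov} is proportional to $\sigma^2$. So the substitution only replaces $Z$ by $(\hat\sigma_n/\sigma)Z$. Since $\hat\sigma_n^2\le\|Y\|^2/n=O_\PP(1)$, the bounds \eqref{eq:goal} established in the two proofs above are unaffected.
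\end{proof}

\subsection{Proofs in Section~\ref{sec:key}}\label{sec:proofs.key}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Define $U:\ell^2\to\bbR^n$ by $(Uv)_j=n^{-1/2}\ip{u(X_j)}{v}$, so that $Q=\Lambda+U^*U$. Because $\nu_i/(1-\nu_i)=\mu_i/\lambda$, we have $\ip{u(x)}{\Lambda^{-1}u(x')}=K(x,x')/\lambda$. Consequently
\[
U\Lambda^{-1}u(x)=\frac{K(X,x)}{\lambda\sqrt n},\qquad
G:=I_n+U\Lambda^{-1}U^*=\frac{K(X,X)+n\lambda I_n}{n\lambda}.
\]
From $Q\Lambda^{-1}U^*=U^*G$ we get the Woodbury identities
\[
Q^{-1}U^*=\Lambda^{-1}U^*G^{-1},\qquad Q^{-1}=\Lambda^{-1}-\Lambda^{-1}U^*G^{-1}U\Lambda^{-1}.
\]
Substituting the preceding expressions shows that $n^{-1/2}\ip{u(x)}{Q^{-1}U^*Y}$ equals \eqref{eq:mean} and that $\sigma^2n^{-1}\ip{u(x)}{Q^{-1}u(x')}$ equals \eqref{eq:cov}. This is the claim for $k=0$.

The general case follows by differentiation, once $u$ is known to be $C^k$. This is the standard smoothness of feature maps \citep[cf.][Lemma~4.34]{SC08}, and we recall the reason. The map $g(x)=(\sqrt{\mu_i}\,\phi_i(x))_i$ satisfies $\ip{g(x)}{g(x')}=K(x,x')$. If $k\ge1$, the inner product of two difference quotients of $g$ is an average of the continuous function $\partial_x\partial_{x'}K$ over a small rectangle. The quotients are therefore Cauchy, and their limit satisfies $\ip{g'(x)}{g'(x')}=\partial_x\partial_{x'}K(x,x')$. In particular $g'$ is continuous. Repeating this $k$ times shows that $g$ is $C^k$, and $u$ is the image of $g$ under the bounded operator $\mathrm{diag}((\lambda+\mu_i)^{-1/2})$.
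\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
The entries of $Q-I$ are
\[
(Q-I)_{il}=\sqrt{\nu_i\nu_l}\,\Big\{\frac1n\sum_{j=1}^n\phi_i(X_j)\phi_l(X_j)-\delta_{il}\Big\},
\]
and they have mean zero because the $\phi_i$ are orthonormal. Summing their variances gives
\[
\EE\|Q-I\|_\HS^2\le\frac1n\sum_{i,l}\nu_i\nu_l\,\EE\{\phi_i(X_1)^2\phi_l(X_1)^2\}=\frac1n\EE\|u(X_1)\|^4\le\frac{\tilde\kappa^4}{n}.
\]
Markov's inequality yields $\PP(E_n^c)\le4\tilde\kappa^4/n$. On $E_n$ we have $Q\succeq I/2$, so $Q^{-1}\preceq2I$. By Lemma~\ref{lem:formula}, the two variances equal $\sigma^2n^{-1}\ip{w}{Q^{-1}w}$ with $w=u^{(k)}(x)$ and $w=u^{(k)}(x)-u^{(k)}(x')$ respectively. This proves \eqref{eq:var} and \eqref{eq:incr}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Let $S_N=\max_{1\le l\le N}|W(l/N)|$. The union bound and the normal tail bound give
\[
\PP(S_m>t)\le2m\exp\{-t^2/(2s^2)\}.
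\]
Let $N$ be a multiple of $m$. Each point $l/N$ is at most $N/m$ steps of length $1/N$ from one of the points $1/m,\ldots,m/m$. By the Cauchy--Schwarz inequality,
\[
\EE(S_N-S_m)^2\le\frac Nm\sum_{l=1}^N\EE\Big\{W\Big(\frac lN\Big)-W\Big(\frac{l-1}N\Big)\Big\}^2\le\frac{b^2}{m}.
\]
As $N\to\infty$, continuity gives $S_N\to\|W\|_\infty$, so $\EE(\|W\|_\infty-S_m)^2\le b^2/m$ by Fatou's lemma. Hence $\PP(\|W\|_\infty-S_m>t)\le b^2/(mt^2)$. Adding the two probabilities completes the proof.
\end{proof}

\end{appendices}

\end{document}
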